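# The Chow form of a reciprocal variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kummer and Vinzant gave a definite determinantal representation of the Chow form of a reciprocal linear space. We extend their theorem from linear spaces to all stable varieties that have such a representation. An explicit involution takes the definite representations of $X$ to those of $X^{-1}$ and preserves the rank, which answers a question of Hanselka and Kummer on positive Ulrich sheaves. The same formula works over any field under a condition on the ranks of the coefficient matrices. Over the reals, inversion can be replaced by any coordinate-wise stable correspondence. We also show that the statement fails for arbitrary Ulrich sheaves.

---

The **reciprocal** of an irreducible variety $X\subset\mathbb P^{n-1}$ lying in no coordinate hyperplane is
$$X^{-1}=\overline{\{[x_1^{-1}:\dots:x_n^{-1}] : x\in X,\ x_1\cdots x_n\neq0\}}.$$
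For a real linear space $\mathcal L$, a theorem of Varchenko [Var] implies that $\mathcal L^{-1}$ is hyperbolic in the sense of Shamovich and Vinnikov [SV]. Kummer and Vinzant [KV, Theorem 3.1] certified this by a definite Livšic-type determinantal representation of size $\deg\mathcal L^{-1}$, using the degree formula of Proudfoot and Speyer [PS]. In the language of [KS], they constructed a positive Ulrich sheaf of rank one.

Hyperbolicity survives inversion much more generally. A variety is *stable* if it is hyperbolic with respect to a whole orthant of the Grassmannian, and the reciprocal of a stable variety is stable [KV, Proposition 1.4]. Partial inversions were studied in [ScV, RVY]. Hanselka and Kummer [HK] ask whether a positive Ulrich sheaf on a stable variety $X$ gives one on $X^{-1}$. As far as we know, this was known only for linear spaces, for hypersurfaces (by a Schur complement), and for curves, where definite representations always exist [SV, HK]. The general criteria of [HK] and of Agostini, Kummer and Park [AKP] require the dimension of a space of sections as input, and finding that dimension is the main difficulty here.

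We answer the question in every dimension, codimension and rank. Theorem 3.1 attaches to a representation $\varphi$ of $X$ an explicit representation $\varphi^{\rm inv}$ of $X^{-1}$. It applies over any field whenever the coefficient matrices of $\varphi$ have the smallest possible ranks. This holds automatically for definite representations of stable varieties. The theorem of Kummer and Vinzant is the case of $1\times1$ matrices.

Section 1 describes representations by Koszul cocycles, and Section 2 derives the rank condition from stability. Section 3 proves the main theorem and deduces that the definite representation of $\mathcal L^{-1}$ is unique. Section 4 treats other coordinate-wise operations, including partial inversion. Section 5 gives the consequences for Ulrich sheaves and shows that the hypotheses cannot be dropped.

## 1. Background on determinantal representations and cocycles

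We work over an algebraically closed field $\mathbb F$, and regard real objects as defined over $\mathbb C$. Let $S=\mathbb F[x_1,\dots,x_n]$ and $x=\sum x_ie_i$. For $I\subset[n]$ we write $x_I=(x_i)_{i\in I}$ and $x^I=\prod_{i\in I}x_i$.

If $\omega=\sum\omega_Ie_I$ is a $j$-vector and $t=ax$ is a $j$-tuple of linear forms, put $\omega_t=\sum a_I\omega_I$, where the $a_I$ are the maximal minors of $a$. In any coordinate system containing $t$, this is a coefficient of $\omega$.

Throughout, $Y\subset\mathbb F^n$ is a variety of pure dimension $d\ge1$, with components $Y_\nu$ and total quotient ring $K$.

**Definition 1.1.** A pair $\varphi\in\bigwedge^d\mathbb F^n\otimes{\rm Sym}_k$, $\gamma\in\bigwedge^{d+1}\mathbb F^n\otimes{\rm Sym}_k$ is a **representation** of $Y$ with **ranks** $r_\nu$ if

- $\varphi_y$ is invertible for some $d$-tuple $y$;
- $Y$ is the set of points $p$ at which $p\wedge\varphi-\gamma$ has a nonzero kernel in $\mathbb F^k$;
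- this kernel has dimension $r_\nu$ at a general point of $Y_\nu$, and $k=\sum r_\nu\deg Y_\nu$.

A representation of a projective variety $X$ of dimension $d-1$ is a $\varphi$ such that $(\varphi,0)$ represents the cone over $X$.

In the projective case these are the symmetric admissible Livšic-type representations of [SV, KS]. If $X$ is irreducible and the rank is $r$, then $\det\varphi_y$ is the $r$th power of the Chow form of $X$. Indeed, $\varphi_y$ has corank at least $r$ whenever $\{y=0\}$ meets $X$, and the degrees agree.

Let $M$ be the quotient of $S^k$ by the columns of the coefficients of $x\wedge\varphi-\gamma$. Its fiber at $p$ is dual to the kernel above. For a linear form $z$, the coefficient at $(z,y)$ has the form
$$z\varphi_y-(\text{a symmetric matrix that is affine-linear in }y).\tag{1.1}$$

**Lemma 1.2.** *Let $(\varphi,\gamma)$ be a pair with $\varphi_y$ invertible.*

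*(a) If it represents $Y$, then the standard generators form an $\mathbb F[y]$-basis of $M$, and $M$ embeds in a $K$-module $E=KM$ of ranks $r_\nu$.*

*(b) Suppose $u_1,\dots,u_k$ generate a $K$-module of ranks $r_\nu\geq1$, satisfy the relations of $M$, and are independent over $\mathbb F[y]$. Then the pair represents $Y$ with these ranks, and $M\cong\sum Su_a$.*

*Proof.* By (1.1), $M$ has $k$ generators over $\mathbb F[y]$. The determinant of (1.1) vanishes on the support of $M$, so the projective closure of the support misses the center of the projection $y$. Hence $y$ is finite of degree $\deg Y_\nu$ on each $d$-dimensional component $Y_\nu$ of the support.

In (a), let $\ell_\nu\ge r_\nu$ be the length of $M$ along $Y_\nu$. Then
$$k\ge{\rm rank}_{\mathbb F[y]}M=\sum\ell_\nu\deg Y_\nu\ge k.$$
So $M$ is free, and thus has no embedded primes. Since $\ell_\nu=r_\nu$, its generic stalks are vector spaces over the fields $\mathbb F(Y_\nu)$.

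In (b), independence makes $M\to\sum Su_a$ an isomorphism, and the rank over $\mathbb F[y]$ is $k=\sum r_\nu\deg Y_\nu$. ∎

If $(\varphi,\gamma)$ represents $Y$, then $e_0\wedge\varphi+\gamma$ represents the closure of $Y$ in $\mathbb P^n$. Its module has $k$ generators over $\mathbb F[x_0,y]$ and dehomogenizes to $M$, so it is free and has no component at infinity.

Now let $E$ be any finitely generated $K$-module of ranks $r_\nu\ge1$. On $E\otimes_{\mathbb F}E$, let $x$ act on the first factor and $x'$ on the second. A **cocycle** is a $d$-vector $\Phi=\sum\Phi_Ie_I$ of symmetric tensors $\Phi_I\in E\otimes_{\mathbb F} E$ such that
$$(x-x')\wedge\Phi=0.\tag{1.2}$$
Let $V_I\subset E$ be the smallest subspace with $\Phi_I\in V_I\otimes V_I$, so that $\Phi_I$ is nondegenerate there. Put $W=\sum V_I$ and $N=SW$. We require that $KW=E$, and we abbreviate $(\lambda\otimes1)\Phi$ to $\Phi(\lambda)$.

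A representation gives a cocycle, by reading its matrices as tensors in $M\otimes M$, since then $x\wedge\Phi=\gamma=x'\wedge\Phi$. In this case $V_I$ is the column space of $\varphi_I$, $W=\mathbb F^k$ and $N=M$.

A *functional at $p\in Y$* is a nonzero $S$-linear map $\lambda:N\to S/\mathfrak m_p$. Call $p$ **good** if, for some $d$-tuple $t$ of linear forms, $t-t(p)$ is a regular sequence on $N_p$ and
$$\Phi_t(\lambda)\notin(t-t(p))N_p\quad\text{for every functional $\lambda$ at $p$.}\tag{1.3}$$
For a representation, every point is good, with $t=y$. The next lemma is a form of Bézoutian duality; compare [SS].

**Lemma 1.3.** *Let $t$ be a $d$-tuple of linear forms and $R=\mathbb F[t]_h$. Suppose that $Y$ is finite over ${\rm Spec}\,R$ and that all points above ${\rm Spec}\,R$ are good. Then $\ell\mapsto\Phi_t(\ell)$ is an isomorphism ${\rm Hom}_R(N_h,R)\to N_h$.*

*Proof.* We use a standard property of the Koszul complex $(\bigwedge^\bullet\mathbb F^n\otimes N_p,\ (x-p)\wedge)$:

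> (K) If $t-t(p)$ is regular on $N_p$, then $\omega\mapsto\omega_t$ identifies its $d$th cohomology with the socle of $N_p/(t-t(p))N_p$.

By (1.2), $\Phi(\lambda)$ is closed in this complex. So (1.3) says that its class is nonzero, and this does not depend on the regular tuple. At a good point $N_p$ has depth $d$. Hence the given $t$ is regular and satisfies (1.3) at all points in question, and $N_h$ is projective over $R$.

It remains to check the map $N(b)^*\to N(b)$ on each fiber $N(b)=N/(t-b)N$. For a linear form $z$, (1.2) gives
$$(z-z')\Phi_t\in\textstyle\sum_i(t_i-t_i')\,N\otimes N.\tag{1.4}$$
Thus the map is $S$-linear. A nonzero kernel would contain a functional at a point above $b$, contradicting (1.3). ∎

From now on, all components of $Y$ have the same algebraic matroid. Its **bases** are the $d$-sets $I$ for which $x_I$ is algebraically independent.

**Definition 1.4.** A cocycle or representation is **tight** if $\mathbb F(x_I)\otimes V_I\to E$ is bijective for every basis $I$, and $V_I=0$ for all other $I$.

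For a representation, these maps are surjective by Lemma 1.3. Suppose $Y$ is irreducible, and let $\deg\pi_I$ be the degree of its projection to the coordinates $I$, taken to be $0$ for a non-basis. Then ${\rm rank}\,\varphi_I\ge r\deg\pi_I$, and tightness means
$${\rm rank}\,\varphi_I=r\deg\pi_I\quad\text{for all }I.\tag{1.5}$$
Equivalently, $\mathbb F[x_I]\otimes V_I\to M$ is injective for all $I$, where $\mathbb F[x_I]$ is the polynomial ring.

## 2. Stable varieties and tight representations

Let $\sigma$ be the sign vector of the maximal minors of some real $d\times n$ matrix whose maximal minors are all nonzero. A real tuple $y=ax$ has **sign $\sigma$** if $\sigma_Ia_I>0$ for all $I$.

A real projective variety $X$ of dimension $d-1$ is **$\sigma$-stable** if it is hyperbolic with respect to $\{y=0\}$ for every $y$ of sign $\sigma$. This means that $y$ defines a morphism $X\to\mathbb P^{d-1}$ under which only real points have real images. It is the definition of [KV], with the orthants relabeled.

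A real representation or cocycle is **$\sigma$-positive** if all $\sigma_I\varphi_I$, respectively all $\sigma_I\Phi_I$, are positive semidefinite.

**Lemma 2.1.** *A $\sigma$-positive representation has $\varphi_y\succ0$ for all $y$ of sign $\sigma$. Conversely, suppose $X$ misses $\{y=0\}$ for all such $y$. Then a real representation of $X$ with $\varphi_y\succ0$ for one such $y$ is $\sigma$-positive.*

*Proof.* The first claim holds because the $\varphi_I$ have no common kernel. For the second, write $y=ax$ and scale the columns of $a$ outside $I$ by $\tau>0$. The matrix $\sum_J\tau^{|J\setminus I|}a_J\varphi_J$ is invertible for all $\tau>0$, so it stays positive definite. Letting $\tau\to0$ gives $a_I\varphi_I\succeq0$. ∎

**Proposition 2.2.** *A $\sigma$-positive representation $(\varphi,\gamma)$ of an irreducible variety is tight.*

*Proof.* We work with the real form of $M$. Fix $I$ and a tuple $y=ax$ of sign $\sigma$. For $J\supset I$, obtain $y^J$ from $y$ by setting the variables outside $J$ to zero. Then $\varphi_{y^J}$ is positive semidefinite with column space $W_J=\sum_{I'\subset J}V_{I'}$.

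We show by descending induction that $\mathbb R[y^J]\otimes W_J\to M$ is injective. The case $J=[n]$ is Lemma 1.2, and the case $J=I$ is tightness.

Assume the claim for $J$, and let $J'=J\setminus j$ with $j\in J\setminus I$. After row operations of determinant one, the $j$th column of $a$ is $(c,0,\dots,0)^T$ with $c\neq0$. Put $s=cx_j$ and $t=y^{J'}$, so that $y^J=(t_1+s,t_2,\dots,t_d)$. The coefficient of $x\wedge\varphi-\gamma$ at $(s,t)$ is
$$\Theta=sA-t_1B+\Xi(t_2,\dots,t_d),\qquad A=\varphi_t,\quad A+B=\varphi_{y^J}.$$
All its coefficients lie in $W_J\otimes W_J$. For the constant term, this follows because $\gamma=x\wedge\Phi$ is symmetric. So we may regard $\Theta$ as a square matrix of size $\dim W_J$.

As a polynomial in $s$ over $\mathbb R[y^J]$, the matrix $\Theta$ has the invertible leading coefficient $A+B$. Division with remainder and the induction hypothesis show that its columns generate the kernel of $\mathbb R[s,t]\otimes W_J\to M$.

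Now suppose $v=\Theta\xi$ lies in $\mathbb R[t]\otimes W_{J'}$. Use blocks for $W_{J'}$ and a complement in $W_J$. Then $A={\rm diag}(A_{11},0)$ with $A_{11}$ invertible, and $B_{22}\succ0$. Hence $s$ occurs only in $\Theta_{11}$, and $\Theta_{22}$ is invertible over $\mathbb R(t)$. Since $v_2=0$, eliminating $\xi_2$ gives
$$v_1=(sA_{11}+\Xi'(t))\,\xi_1$$
for a matrix $\Xi'$ over $\mathbb R(t)$. As $v_1$ does not involve $s$ and $\xi_1$ is polynomial in $s$, we get $\xi_1=0$. Thus $v=0$. ∎

## 3. Determinantal representations of reciprocal varieties

Let $\varphi$ be a representation of a projective variety. On the column space $V_I$ of $\varphi_I$ there is a nondegenerate symmetric form
$$\varphi_I^{-1}(\varphi_I\lambda,\varphi_I\mu)=\lambda^T\varphi_I\mu.$$
With $\mathbf 1=\sum e_i$, define
$$\mathcal H_\varphi=\Big\{h=\sum_Ih_Ie_I\ :\ h_I\in V_I,\ \ \mathbf 1\wedge h=0\Big\},\qquad\varphi^{\rm inv}_I(h,\tilde h)=\varphi_I^{-1}(h_I,\tilde h_I).$$
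In a basis of $\mathcal H_\varphi$, the sum $\varphi^{\rm inv}=\sum\varphi_I^{\rm inv}e_I$ is a $d$-vector of symmetric matrices. It is defined over any field over which $\varphi$ is defined.

**Theorem 3.1.** *Let $X\subset\mathbb P^{n-1}$ be an irreducible variety lying in no coordinate hyperplane, and let $\varphi$ be a representation of $X$ of rank $r$.*

*(a) If $\varphi$ is tight, then $\dim\mathcal H_\varphi=r\deg X^{-1}$, and $\varphi^{\rm inv}$ is a tight representation of $X^{-1}$ of rank $r$. In particular, $\det\varphi^{\rm inv}_y$ is the $r$th power of the Chow form of $X^{-1}$. Moreover, $(\varphi^{\rm inv})^{\rm inv}$ is congruent to $\varphi$.*

*(b) Suppose $X$ is $\sigma$-stable, $\varphi$ is real, and $\varphi_y\succ0$ for one $y$ of sign $\sigma$. Then $\varphi$ is tight, and $\varphi_y^{\rm inv}\succ0$ for every $y$ of sign $\sigma$.*

The Plücker vector $\alpha$ of a linear space is a tight representation of size one, and $\alpha^{\rm inv}$ is the tensor of [KV, Theorem 3.1].

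Tight cocycles involve only rational functions on $Y$, so they are easy to transport under inversion. The work lies in recovering a representation from one.

**Theorem 3.2.** *Let $\Phi$ be a tight cocycle on $Y$. Suppose that either*

*(i) $N$ is a graded $S$-module with $N_0=W$, or*

*(ii) $Y,E,\Phi$ are defined over $\mathbb R$ and $\Phi$ is $\sigma$-positive.*

*Then $\gamma=x\wedge\Phi$ has coefficients in $W\otimes W$. In a basis of $W$, the pair $(\Phi,\gamma)$ represents $Y$, with the ranks of $E$ and with module $N$. In case (i), $\gamma=0$.*

The next three lemmas show that a tight cocycle is good in codimension one. The first is an algebraic version of the lurking isometry argument of realization theory [AM].

**Lemma 3.3.** *Let $\Phi$ be tight, $I$ a basis, $j\notin I$ and $C=I\cup j$. There is a nonzero polynomial $f(s_I,s_j)$ that vanishes on $Y$, has no nonconstant factor in $\mathbb F[s_I]$, and satisfies*
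$$f(x_I,c)\,V_{C\setminus i}\subset(x_j-c)\,\mathbb F[x_I]\,V_I\qquad\text{for all }i\in C,\ c\in\mathbb F.$$

*Proof.* Let $U=\bigoplus_{i\in C}V_{C\setminus i}$ and $m=\dim U$, and let $\varepsilon:S\otimes U\to E$ be the natural map. Consider
$$U\oplus U\to E,\qquad(v,w)\mapsto\varepsilon\Big(v+\sum x_iw_i\Big).$$
The coefficient $\sum\pm(x_i-x_i')\Phi_{C\setminus i}$ of (1.2) is the image under this map of a nondegenerate tensor in $(U\oplus U)^{\otimes2}$. Since the coefficient vanishes, the map has rank at most $m$.

Choose an $m$-dimensional subspace of the kernel. It gives maps $\Theta_0:\mathbb F^m\to U$ and $\Theta_i:\mathbb F^m\to V_{C\setminus i}$ with no common kernel, such that $\Theta(s)=\Theta_0+\sum s_i\Theta_i$ satisfies $\varepsilon\Theta(x)=0$. Hence in $E[s_i]$ we have
$$\varepsilon\big(\Theta(x_{C\setminus i},s_i)\xi\big)=(s_i-x_i)\,\varepsilon(\Theta_i\xi).\tag{3.1}$$
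Put $f=\det\Theta$. If $\Theta(s)\xi(s)=0$, then (3.1) and tightness give $\Theta_i\xi=0$ whenever $C\setminus i$ is a basis. For the other $i$ we have $\Theta_i=0$. It follows that $\Theta_0\xi=0$, so $\xi=0$. Thus $f\ne0$. Also, $f$ annihilates $V_I$, so it vanishes on $Y$.

If $s_i$ occurs in $f$, then $C\setminus i$ is a basis. Over $\mathbb F(x_{C\setminus i})[s_i]$, the module $E$ is then a quotient of ${\rm coker}\,\Theta$. So the characteristic polynomial of $x_i$ on $E$ divides $f$. Its degree is $\dim V_{C\setminus i}\ge\deg_{s_i}f$, so the two agree up to a factor in $\mathbb F(x_{C\setminus i})$. Therefore every irreducible factor of $f$ vanishes on a component of $Y$, and cannot lie in $\mathbb F[s_I]$.

For the inclusion, apply (3.1) with $i=j$, $s_j=c$ and $\xi={\rm adj}(\Theta(x_I,c))v$ for $v\in U$. ∎

Let $D\subset Y$ be irreducible of dimension $d-1$, and let $\rho$ be the rank function of its algebraic matroid. Call a basis $I$ of $Y$ **adapted** to $D$ if $\rho(I)=d-1$. Adapted bases exist, since sets independent on $D$ are independent on $Y$.

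If $I$ is adapted, then $x_I(D)$ is dense in a hypersurface, whose equation does not divide the polynomial $f$ of Lemma 3.3. So $f(x_I,c)$ is nonzero on $D$ for general $c$.

**Lemma 3.4.** *If $\Phi$ is tight and $I$ is adapted to $D$, then $V_I$ generates $N$ at the generic point of $D$.*

*Proof.* Let $\kappa=\mathbb F(D)$. By Nakayama's lemma, it suffices to show that an $S$-linear map $\lambda:N\to\kappa$ killing $V_I$ is zero.

First, the adapted bases are connected by single exchanges. This is clear for two that contain the same basis of $D$. Let $B,B'$ be bases of $D$ differing by one exchange. Either $B\cup B'$ is a basis of $Y$, or $B$ and $B'$ span the same hyperplane of the matroid of $Y$. In the latter case, for $i$ outside that hyperplane, $B\cup i$ and $B'\cup i$ are adapted and differ by one exchange. Connectivity now follows from basis exchange on $D$. By Lemma 3.3, $\lambda$ therefore kills $V_J$ for every adapted $J$.

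Suppose $\lambda(V_J)\ne0$, with $\rho(J)$ maximal. Then $J$ is a basis and $\rho(J)<d-1$. Choose $j$ such that $C=J\cup j$ has $\rho(C)>\rho(J)$. The set
$$T=\{i\in C:\rho(C\setminus i)<\rho(C)\}$$
contains $j$ and is independent on $D$. By maximality, $\lambda$ kills $V_{C\setminus i}$ for $i\in C\setminus T$. So (1.2) gives
$$\sum_{i\in T}\pm(x_i-x_i')\,\Phi_{C\setminus i}(\lambda)=0\quad\text{in }\kappa\otimes_{\mathbb F}E.$$

The field $F=\mathbb F(x_{T\setminus j})$ lies in both $\kappa$ and $\mathbb F(x_J)$. In $\kappa\otimes_FE$, the equation becomes $(x_j-x_j')\Phi_J(\lambda)=0$. Since $x_j\in\kappa$ is transcendental over $F$, multiplication by $x_j-x_j'$ is injective on $\kappa\otimes_FE$. By tightness, $\kappa\otimes_{\mathbb F}V_J$ embeds in $\kappa\otimes_FE$. Hence $\Phi_J(\lambda)=0$, contradicting $\lambda(V_J)\neq0$. ∎

**Lemma 3.5.** *If $\Phi$ is tight, then all points outside a closed subset of $Y$ of codimension at least two are good.*

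*Proof.* It suffices to find, for each $D$, an open set of good points that meets $D$. Let $I$ be adapted. For $j\notin I$, take $f_j$ from Lemma 3.3 and a general $c_j$, and put $\delta=\prod f_j(x_I,c_j)$. The points $p$ at which $\delta(p)\ne0$ and $V_I$ generates $N_p$ form an open set, which meets $D$ by Lemma 3.4. We show that such a point $p$ is good.

Put $R=\mathbb F[x_I]_\delta$ and $b=x_I(p)$. As $f_j$ vanishes on $Y$, the function $w_j=(x_j-c_j)^{-1}$ lies in $\mathbb F[Y]_\delta$. By Lemma 3.3, the free $R$-module $\Lambda=RV_I$ is a module over $R'=R[w_j:j\notin I]$. The ring $\mathbb F[Y]_\delta$ is a localization of $R'$. So $N_p=\Lambda_{\mathfrak n}$, where $\mathfrak n\subset R'$ is the maximal ideal of $p$. In particular, $x_I-b$ is regular on $N_p$.

A functional $\lambda$ at $p$ is nonzero on $V_I$. Thus $v=\Phi_I(\lambda)$ is nonzero in $\Lambda/(x_I-b)\Lambda\cong V_I$. By (1.4), we have $x_j\Phi_I=x_j'\Phi_I$ in $E\otimes_{\mathbb F(x_I)}E$. Hence $w_j\Phi_I=w_j'\Phi_I$ in its submodule $\Lambda\otimes_R\Lambda$.

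Applying $\lambda\otimes1$ shows that $\mathfrak n$ kills $v$ in $\Lambda/(x_I-b)\Lambda$. So $v$ remains nonzero after localizing at $\mathfrak n$, which is (1.3). ∎

*Proof of Theorem 3.2.* The coefficients of $\gamma=x\wedge\Phi=x'\wedge\Phi$ are symmetric and lie in $(E\otimes W)\cap(W\otimes E)=W\otimes W$. In case (i) they also lie in $N_1\otimes N_0$, so they vanish. A basis $u=(u_1,\dots,u_k)^T$ of $W$ turns $\Phi,\gamma$ into a pair $(\varphi,\gamma)$ whose relations are satisfied by $u$.

In case (i), let $y$ be a linear Noether normalization of $Y$. In case (ii), let $y$ have sign $\sigma$ and choose a real basis $u$ for which $\varphi_y$ is the identity. Then $y$ is finite on $Y$ by (1.1).

By Lemmas 1.3 and 3.5, $\Phi_y$ defines a map ${\rm Hom}_{\mathbb F[y]}(N,\mathbb F[y])\to N$ that is invertible outside codimension two. Its inverse is a symmetric $\mathbb F(y)$-bilinear form on $E$. The values of this form on $N$ have no poles in codimension one, so they are polynomials. The Gram matrix $G(y)$ of $u$ satisfies
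$$u=G\varphi_yu.$$

We claim that $G$ is constant. In case (i), the map above preserves degrees, so the entries of $G$ have degree zero. In case (ii), $G$ is real and symmetric, and pairing the last equation with $u$ gives $G=G^2$. So $G$ is an orthogonal projection at every point of $\mathbb R^d$. Its entries are bounded polynomials, and hence constants.

Since the $u_a$ are independent over $\mathbb F$, the product $G\varphi_y$ is now the identity. Thus $\varphi_y$ is invertible. So is the Gram matrix, which makes the $u_a$ independent over $\mathbb F[y]$. Lemma 1.2(b) completes the proof. ∎

*Proof of Theorem 3.1.* (a) Let $\Phi$ be the cocycle of $\varphi$. The cone over $X^{-1}$ has the same function field and matroid as the cone over $X$, with coordinates $t_i=1/x_i$. Put
$$\Psi_I=(x^Ix'^I)^{-1}\Phi_I.$$
Since $t_i-t_i'=-(x_i-x_i')/(x_ix_i')$, we have $(t-t')\wedge\Psi=0$. The spaces of this cocycle are $x^{-I}V_I$, and $\mathbb F(t_I)=\mathbb F(x_I)$, so it is tight.

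The sum $W'=\sum x^{-I}V_I$ lies in degree $-d$ of the graded module $M[1/x^{[n]}]$, and each $t_i$ lowers degrees by one. So Theorem 3.2(i) applies to $N'=\mathbb F[t]W'$. It shows that $\Psi$ is a tight representation of $X^{-1}$ of rank $r$, and that $\dim W'=r\deg X^{-1}$. Repeating the construction returns $\Phi$.

It remains to identify $\Psi$ with $\varphi^{\rm inv}$. For $h=\sum h_Ie_I$ with $h_I\in V_I$, put $\omega(h)=\sum x^{-I}h_Ie_I$. Then
$$(t\wedge\omega(h))_C=x^{-C}(\mathbf 1\wedge h)_C,$$
so $h\in\mathcal H_\varphi$ if and only if $t\wedge\omega(h)=0$. Fix a $d$-tuple $y$ of linear forms in $t$ with $\Psi_y$ invertible.

For $\mu\in(W')^*$, define $\mu_I\in V_I^*$ by $\mu_I(v)=\mu(x^{-I}v)$, and put $h(\mu)=\sum\Phi_I(\mu_I)e_I$. Then $\omega(h(\mu))=\Psi(\mu)$. Since $t'\wedge\Psi=0$ and $\Psi_y$ is invertible, $\mu\mapsto h(\mu)$ is an injection $(W')^*\to\mathcal H_\varphi$. It satisfies
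$$\varphi_I^{\rm inv}(h(\mu),h(\tilde\mu))=(\mu_I\otimes\tilde\mu_I)\Phi_I=(\mu\otimes\tilde\mu)\Psi_I.$$

The map $\mathcal H_\varphi\to W'$, $h\mapsto\omega(h)_y$, is also injective. Indeed, if $\omega(h)_y=0$, then (K) at the origin makes $\omega(h)$ a coboundary. Its coefficients then vanish in $N'/(t)N'=W'$, so $h=0$. Comparing dimensions, $\mu\mapsto h(\mu)$ is an isomorphism, and it carries $\Psi$ to $\varphi^{\rm inv}$.

(b) By Lemma 2.1 and Proposition 2.2, $\varphi$ is $\sigma$-positive and tight. Each $\sigma_I\varphi_I^{-1}$ is positive definite on $V_I$. So $\varphi^{\rm inv}$ is $\sigma$-positive, and Lemma 2.1 applies again. ∎

Using the involution in the opposite direction gives new information about linear spaces.

**Corollary 3.6.** *Let $\mathcal L$ be a real linear space in no coordinate hyperplane, with Plücker vector $\alpha$. Up to sign and congruence, the only real representation of $\mathcal L^{-1}$ of rank $r$ that is definite at $\mathcal L^\perp$ is the direct sum of $r$ copies of $\alpha^{\rm inv}$.*

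*Proof.* Let $\psi$ be such a representation. We may assume $\psi_{ax}\succ0$, where $a$ has maximal minors $\alpha_I$. Perturb $a$ slightly so that all its maximal minors are nonzero, and let $\sigma$ be their signs. Then $\alpha$ and $\alpha^{\rm inv}$ are $\sigma$-positive, so $\mathcal L^{-1}$ misses $\{y=0\}$ for every $y$ of sign $\sigma$.

By Lemma 2.1 and Proposition 2.2, $\psi$ is $\sigma$-positive and tight. Hence $\psi^{\rm inv}$ is a $\sigma$-positive representation of $\mathcal L$ whose rank and size are both $r$. Thus $p\wedge\psi^{\rm inv}=0$ for all $p\in\mathcal L$, so $\psi^{\rm inv}=\alpha\otimes Q$ with $Q\succ0$. Now invert again. ∎

**Example 3.7.** If $X$ misses all the subspaces $\{x_I=0\}$, as it does in general coordinates, then every $\varphi_I$ is invertible and every representation is tight. For a curve, the elements of $\mathcal H_\varphi$ are $h_{ij}=g_i-g_j$, with $g_i\in\mathbb F^k$ and $g_n=0$. The $r$th power of the Chow form of $X^{-1}$ is then the determinant of the bilinear form
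$$\sum_{i<j}a_{ij}\,(g_i-g_j)^T\varphi_{ij}^{-1}(\tilde g_i-\tilde g_j).$$
This is the Laplacian of [KV, Section 4] with matrix weights. ◇

**Example 3.8.** The twisted cubic has the representation [KV, Example 2.4]
$$\varphi=\begin{pmatrix}e_{12}&e_{13}&e_{14}\\e_{13}&e_{14}+e_{23}&e_{24}\\e_{14}&e_{24}&e_{34}\end{pmatrix}.$$
The matrix $\varphi_{13}$ is indefinite, but $\varphi$ is tight because ${\rm rank}\,\varphi_{ij}=j-i=\deg\pi_{ij}$. In the standard basis $u_1,u_2,u_3$, the elements of $\mathcal H_\varphi$ are $h_{ij}=c_iu_i+\dots+c_{j-1}u_{j-1}$ for $c\in\mathbb F^3$. In the coordinates $c$ we get $\varphi^{\rm inv}=\varphi$, in agreement with $X^{-1}=X$. ◇

## 4. Stable correspondences and semi-inverted linear spaces

Let $q(s,t)$ be a real polynomial that is irreducible over $\mathbb C$ and involves both variables. Call the curve $\Gamma=\{q=0\}$ **increasing** if it has no point with ${\rm Im}\,s>0>{\rm Im}\,t$, that is, if $q(s,-t)$ is stable. Examples are $t=g(s)$ and $s=g(t)$, for any real rational function $g$ that preserves the upper half-plane.

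By the Helton–Vinnikov theorem [HV], in the form given in [BB, Section 6], an increasing curve has $q=\pm\det(sB-tA-C)$ with real symmetric matrices of size $\deg q$ and $A,B\succeq0$. So $(Ae_1+Be_2,\ Ce_{12})$ is a $(+,+)$-positive representation of $\Gamma$ of rank one.

**Theorem 4.1.** *Let $Y\subset\mathbb C^n$ be irreducible, with no constant coordinate, and suppose it has a $\sigma$-positive representation of rank $r$. Let $\Gamma_1,\dots,\Gamma_n$ be increasing curves. Put*
$$Z=\{(x,t):x\in Y,\ (x_i,t_i)\in\Gamma_i\text{ for all }i\},$$
*and let $Y'$ be the closure of the image of $Z$ in $t$-space. Then $Y'$ has a $\sigma$-positive representation. Its rank on each component is $r$ times the degree of $Z\to Y'$ over that component.*

*Proof.* Let $\Phi$ be the cocycle of $Y$. Let $F_i=\mathbb C(\Gamma_i)$, and let $\alpha_ie_1+\beta_ie_2$ be the cocycle of $\Gamma_i$, so that
$$(x_i-x_i')\beta_i=(t_i-t_i')\alpha_i\quad\text{in }F_i\otimes F_i.$$
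All these cocycles are tight by Proposition 2.2. Thus $F_i=\mathbb C(x_i)\otimes\mathcal A_i=\mathbb C(t_i)\otimes\mathcal B_i$, where $\mathcal A_i$ and $\mathcal B_i$ are the spaces of $\alpha_i$ and $\beta_i$.

The map $Z\to Y$ is flat and quasi-finite, so every component of $Z$ dominates $Y$. On each component, $x_i$ and $t_i$ are algebraic over one another. Hence every component of $Y'$ has the matroid of $Y$. The module
$$E'=E\otimes_{\mathbb C(x_1)}F_1\otimes\dots\otimes_{\mathbb C(x_n)}F_n$$
has rank $r$ on $Z$, so it has the stated ranks on $Y'$. In $E'\otimes E'$ define
$$\Psi_I=\Phi_I\prod_{i\in I}\beta_i\prod_{i\notin I}\alpha_i.$$
For $|C|=d+1$ we have
$$((t-t')\wedge\Psi)_C=((x-x')\wedge\Phi)_C\prod_{i\in C}\beta_i\prod_{i\notin C}\alpha_i=0.$$
Moreover, $\Psi$ is $\sigma$-positive, since tensor products of positive semidefinite tensors are positive semidefinite.

For a basis $I$, let $F_I$ be the function field of $\prod_{i\in I}\Gamma_i$. With tensor products over $\mathbb C$,
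$$E'=F_I\otimes V_I\otimes\bigotimes_{i\notin I}\mathcal A_i=\mathbb C(t_I)\otimes V_I\otimes\bigotimes_{i\in I}\mathcal B_i\otimes\bigotimes_{i\notin I}\mathcal A_i.$$
For a non-basis, $\Psi_I=0$. So $\Psi$ is a tight cocycle, and Theorem 3.2(ii) applies. ∎

The condition on the curves is necessary. Take $Y$ and $\Gamma_1$ to be the diagonal in $\mathbb C^2$. Then $Y'=\Gamma_2$, and a plane curve with a $(+,+)$-positive representation has no point with ${\rm Im}\,s>0>{\rm Im}\,t$.

The next corollary gives a determinantal certificate for the hyperbolicity proved by Scholten and Vinzant [ScV].

**Corollary 4.2.** *Let $\mathcal L\subset\mathbb C^n$ be a real linear space in no coordinate hyperplane. Apply $x_i\mapsto-1/x_i$ to any subset of the coordinates. The closure of the image in $\mathbb P^n$ has a real representation of rank one that is definite at $\{0\}\times\mathcal L^\perp$.*

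*Proof.* Choose $\sigma$ as in the proof of Corollary 3.6, and apply Theorem 4.1 with the curves $s=t$ and $st=-1$. The map $Z\to Y'$ is birational, so the rank is one. If the rows of $a$ span $\mathcal L$ and $\sigma_Ia_I\geq0$, then $a_I\ne0$ whenever $\Psi_I\ne0$. Hence $\sum a_I\Psi_I\succ0$. Now pass to the projective closure as in Section 1. ∎

## 5. Ulrich sheaves and the limits of inversion

An Ulrich sheaf of rank $r$ on $X$ corresponds to a graded module over its coordinate ring that is free on $r\deg X$ generators of degree zero over a linear Noether normalization $\mathbb F[y]$ [ESW]. The remaining coordinates $z_1,\dots,z_c$ act by commuting matrices $A_j(y)$ of linear forms. The sheaf is *positive* with respect to $y$ if these can be chosen real symmetric [KS].

We recall the associated tensor [ESW, KS]. Put $\partial(v)=\sum_j(z_j-A_j(y))(v)\,\xi_j$, with exterior variables $\xi_j$. Then $\partial(v)^2=0$, so $\partial(v_1)\cdots\partial(v_c)$ is alternating and defines a $d$-vector $\varphi$ of matrices, with $\varphi_y$ the identity. The kernel of $p\wedge\varphi$ is that of $\partial(p)$, and transposing the $A_j$ transposes $\varphi$.

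So positive Ulrich sheaves give definite representations, and (1.1) gives the converse. An arbitrary Ulrich sheaf of rank $r$ gives the symmetric representation $\left(\begin{smallmatrix}0&\varphi\\\varphi^T&0\end{smallmatrix}\right)$ of rank $2r$.

**Corollary 5.1.** *Let $X$ be irreducible and in no coordinate hyperplane.*

*(a) Suppose $X$ is $\sigma$-stable and $y$ has sign $\sigma$. Then $X$ has an Ulrich sheaf of rank $r$ that is positive with respect to $y$ if and only if $X^{-1}$ does.*

*(b) If $X$ has an Ulrich sheaf of rank $r$ whose tensor satisfies (1.5), then $X^{-1}$ has an Ulrich sheaf of rank $r$.*

*Proof.* Part (a) is Theorem 3.1(b), since $X^{-1}$ is also $\sigma$-stable [KV, Proposition 1.4]. For (b), apply Theorem 3.1(a) to the doubled tensor. Its module and all its spaces $V_I$ split compatibly into two summands. So $N'$ splits into two modules of rank $r$, each free over $\mathbb F[y]$ on generators of degree zero. ∎

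In (a), hyperbolicity with respect to a single subspace is not enough. The conic $3\sum x_i^2=4\sum_{i<j}x_ix_j$ in $\mathbb P^2$ has a definite representation. Its reciprocal has isolated real points at the three coordinate points, so it is not hyperbolic.

The rank condition in (b) cannot be dropped either. For other constructions of Ulrich bundles on blow-ups, see [CK].

**Theorem 5.2.** *Let $T$ be a smooth complex projective surface and $H$ a very ample divisor. Embed $T$ in $\mathbb P^{n-1}$ by $n$ general sections of $H$. For large $n$, the surface $X=T^{-1}$ has an Ulrich sheaf of rank one.*

*Proof.* The curves $C_i=\{x_i=0\}$ are smooth, irreducible and pairwise transversal, and no three meet. Let $\tilde T$ be the blow-up of $Z=\bigcup_{i<j}C_i\cap C_j$, and write $\Delta_P$ for the exceptional divisor over $P\subset Z$. Inversion is a birational morphism $g:\tilde T\to X$, with hyperplane class $H'=(n-1)H-\Delta_Z$.

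Fix $a\ge1$ such that $aH$ has no higher cohomology and $K_T\cdot H<(a-1)H^2$. Let $n\ge(a+1)(a+2)$, and put
$$A=aH,\qquad A'=K_T+(n-1-a)H.$$
By Kodaira vanishing, $A'$ has no higher cohomology either. Take a graph on $[n]$ whose edges form $a+1$ disjoint stars, each with $a+1$ leaves, centered at the last $a+1$ vertices. Let $Z_1$ be the union of the sets $C_i\cap C_j$ over its edges, and let $Z_2=Z\setminus Z_1$.

A section of $A$ vanishing on $Z_1$ has $(a+1)H^2$ zeros on each central curve. So it vanishes on all $a+1$ of these curves, and is zero.

A section of $A'$ vanishing on $Z_2$ is also zero. Suppose it is divisible by $x_1\cdots x_{j-1}$. The quotient has at least $(n-j-1)H^2$ zeros on $C_j$, which exceeds its degree $K_T\cdot H+(n-a-j)H^2$ there. So it is divisible by $x_j$. After $n$ steps we reach a section of $K_T-(a+1)H$, which has negative degree.

We may therefore choose $P\subset Z_1$ and $Q\subset Z_2$ such that evaluation of $H^0(A)$ on $P$, and of $H^0(A')$ on $Q$, is bijective. Then $\mathcal I_P(A)$ and $\mathcal I_Q(A')$ have no cohomology. Put $L=H'+A-\Delta_P+\Delta_Q$. We have
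$$L-H'=A-\Delta_P+\Delta_Q,\qquad K_{\tilde T}-(L-2H')=A'-\Delta_Q+\Delta_P.$$
As $P$ and $Q$ are disjoint, these have derived direct images $\mathcal I_P(A)$ and $\mathcal I_Q(A')$ on $T$. So $L-H'$ and $L-2H'$ have no cohomology.

Let $\mathcal F=g_*\mathcal O(L)$, and let $\ell$ be the length of $R^1g_*\mathcal O(L)$. For $j=1,2$, the Leray spectral sequence gives $h^0(\mathcal F(-j))=h^1(\mathcal F(-j))=0$ and $h^2(\mathcal F(-j))=\ell$.

Let $\mathcal G$ be the direct image of $\mathcal F$ under a finite linear projection to $\mathbb P^2$. By Serre duality, ${\rm Hom}(\mathcal G,\mathcal O(-2))$ and ${\rm Hom}(\mathcal G,\mathcal O(-1))$ both have dimension $\ell$. Every nonzero linear form maps the first injectively to the second. A complex pencil of square matrices of positive size has a singular member, so $\ell=0$. Thus $\mathcal F(-1)$ and $\mathcal F(-2)$ have no cohomology, and $\mathcal F$ is Ulrich [ESW, Proposition 2.1]. ∎

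The Veronese surface has no Ulrich sheaf of rank one, since $\mathcal O_{\mathbb P^2}(m-2)$ and $\mathcal O_{\mathbb P^2}(m-4)$ are never both acyclic. So inversion can raise the least rank of an Ulrich sheaf.

Anghel [An, Theorem 1.1] has constructed a smooth surface $T$ with a very ample divisor $H$ that admits no Ulrich sheaf at all. For this surface, Theorem 5.2 gives a variety $X$ with a symmetric representation of rank two, while $X^{-1}=T$ has no representation of any rank.
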